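\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[Average character degree and Sylow subgroups]
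{The average character degree\\ and the number of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\acd_p(G)$ be the average degree of those irreducible characters of a finite group $G$ that are linear or have degree divisible by $p$. Hung and Tiep found the optimal bound on $\acd_p(G)$ that forces a normal Sylow $p$-subgroup, and conjectured that the number $\nu$ of Sylow $p$-subgroups is always bounded in terms of $\acd_p(G)$. We prove the sharp inequalities $\acd_2(G)\geq 2(\nu+1)/(\nu+3)$ and, for $p\geq5$, $\acd_p(G)\geq 2-2/\nu$. The conjecture is false as stated, but we show that it holds modulo the second Fitting subgroup, and not modulo the first. We also prove their weaker conjecture on nonabelian composition factors, with a logarithmic bound.
\end{abstract}

\maketitle

\section{Introduction}

By the It\^o--Michler theorem, a finite group $G$ has a normal abelian Sylow $p$-subgroup exactly when none of its irreducible characters has degree divisible by $p$. Several refinements obtain normality from a smaller set of characters; see \cite{MN,DTZ} and the references there.

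Hung and Tiep \cite{HT1} replaced the divisibility condition by an average. Put
\[
\Irr_p(G):=\{\chi\in\Irr(G)\mid \chi(1)=1\text{ or }p\mid\chi(1)\},
\]
and let $\acd_p(G)$ be the average degree of the members of $\Irr_p(G)$. The averages over its real-valued members and over its strongly real members (those afforded by real representations) are denoted by $\acd_{p,\RR}(G)$ and $\acd_{p,+}(G)$. It is proved in \cite{HT1} that $G$ has a normal Sylow $2$-subgroup if one of $\acd_2(G)$, $\acd_{2,\RR}(G)$, $\acd_{2,+}(G)$ is less than $4/3$. The sequel \cite[Theorem~A]{HT2} gives the optimal threshold for $\acd_p(G)$ at every prime. It is $2-2/q$, where $q>1$ is the least prime power congruent to $1$ modulo $p$.

We are concerned with what happens above these thresholds. Let $\nu_p(G)$ be the number of Sylow $p$-subgroups of $G$. In the introduction of \cite{HT2}, Hung and Tiep conjecture that $\nu_p(G)$ is bounded in terms of $\acd_p(G)$. They also leave open the weaker assertion that the number of nonabelian composition factors of order divisible by $p$ is so bounded.

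Our first result is a sharp inequality for the prime $2$.

\begin{theorem}\label{main-two}
Let $G$ be a finite group and $\nu:=\nu_2(G)$. Then each of $\acd_2(G)$, $\acd_{2,\RR}(G)$ and $\acd_{2,+}(G)$ is at least
\[
\frac{2(\nu+1)}{\nu+3}.
\]
\end{theorem}

\noindent For every odd $\nu$, the dihedral group of order $2\nu$ gives equality. Since $\nu>1$ forces $\nu\geq3$, the three normality criteria of \cite{HT1} follow. In the same way, the next theorem contains \cite[Theorem~A]{HT2} for odd primes.

\begin{theorem}\label{main-odd}
Let $p$ be an odd prime and $G$ a finite group with $\nu:=\nu_p(G)>1$. Assume that $\acd_p(G)<2$ if $p\geq5$, and that $\acd_p(G)<9/5$ if $p=3$. Then $G$ is $2$-transitive on its Sylow $p$-subgroups, $\nu$ is a prime power, and
\[
\acd_p(G)\geq 2-\frac2\nu.
\]
In particular, for $p\geq5$ this inequality holds in every finite group.
\end{theorem}

\noindent The constant $9/5$ cannot be raised, as $\mathrm{A}\GaL_1(8)$ has $\acd_3=9/5$ and $\nu_3=28$. Equality holds for $\AGL_1(q)$ whenever $p\mid q-1$. These last groups have $\acd_p<2$ and $\nu_p=q$, so the conjecture of \cite{HT2} is false as stated, for every $p$.

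The failure is, however, confined to two nilpotent layers. Let $\bF(G)$ be the Fitting subgroup, and define $\bF_2(G)$ by $\bF_2(G)/\bF(G)=\bF(G/\bF(G))$.

\begin{theorem}\label{main-F2}
There is a function $f$ with the following property. If $p$ is a prime, $G$ is a finite group with $\acd_p(G)\leq a$, and $L:=\bO^{p'}(G)$, then
\[
|L:\bF_2(L)|\leq f(a).
\]
In particular, $\nu_p(G/\bF_2(G))\leq f(a)$.
\end{theorem}

\noindent For no prime can $\bF_2$ be replaced by $\bF$, even in the last assertion. Take $G=\AGL_1(q)\wr C_p$, where $q>2$ is a power of $p$. Then $G/\bF(G)=C_{q-1}\wr C_p$ has $(q-1)^{p-1}$ Sylow $p$-subgroups, and it contributes at least $(q-1)^p/p$ characters to $\Irr_p(G)$. The irreducible character degrees of $G$ add up to at most $p(2q-2)^p$. Hence $\acd_p(G)\leq2^pp^2$ for all $q$.

A first step towards Theorem~\ref{main-F2} is to bound the index of the solvable radical $\Sol(G)$.

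\begin{theorem}\label{main-comp}
Let $G$ be a finite group with $\nu_p(G)>1$, having $k$ nonabelian composition factors counted with multiplicity. Then
\[
\acd_p(G)\geq(2^k+1)/2.
\]
Moreover, $|G:\Sol(G)|$ is bounded in terms of $\acd_p(G)$.
\end{theorem}

\noindent A nonabelian composition factor of order divisible by $p$ forces $\nu_p(G)>1$, so this proves the weaker conjecture of \cite{HT2}. The logarithmic bound on $k$ has the right order, since $\acd_2(\Al_5^k)\leq5^k$.

The closest earlier results of this kind concern the average $\acd(G)$ of all irreducible character degrees, introduced in \cite{ILM}. Moret\'o \cite{Mo} bounded $|G|$ in terms of $\acd(G)$ when $\Sol(G)=1$, and we use his pairing of characters in Proposition~\ref{relative}. He left open whether $|G:\Sol(G)|$ and $\acd(G/M)$, for $M\unlhd G$, are bounded in terms of $\acd(G)$ in general. Both are, by Proposition~\ref{relative} and the remark after Lemma~\ref{tensor}.

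The classification of finite simple groups enters only through quoted results. We give no bound for $\nu_3(G)$ in the interval $9/5\leq\acd_3(G)<2$. Also, our function $f$ comes from Jordan's theorem and is very large, which suggests the following question.

\begin{question}
Can the function $f$ in Theorem~\ref{main-F2} be chosen to be a polynomial?
\end{question}

Theorems~\ref{main-comp}, \ref{main-two} and \ref{main-odd} are proved in Sections~\ref{sec-comp}, \ref{sec-two} and \ref{sec-odd}. Sections~\ref{sec-orbits} and \ref{sec-F2} are devoted to Theorem~\ref{main-F2}.

\section{Characters of degree divisible by $p$}

Our notation follows \cite{Is}, and logarithms are to base $2$. We write $n_1(G)=|G:G'|$, and $I_G(\varphi)$ for the stabilizer of a character $\varphi$. For $Y\subseteq\Irr(G)$, let $T(Y)$ be the sum of the degrees of its members. Put $T(G):=T(\Irr(G))$ and $T(G|\varphi):=T(\Irr(G|\varphi))$. The corresponding sums over characters of degree divisible by $p$ are $T_p(G)$ and $T_p(G|\varphi)$. Throughout, $P$ is a Sylow $p$-subgroup of $G$, or its image in a quotient.

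The first lemma is a variant of \cite[Proposition~2.3]{HT1}.

\begin{lemma}\label{count}
Let $M\unlhd G$ and $Y\subseteq\Irr(G/M)$, and let $\varphi\in\Irr(M)$ extend to $I:=I_G(\varphi)$. Assume either that $p\mid\varphi(1)|G:I|$, or that $\chi_I$ has an irreducible constituent of degree divisible by $p$ for every $\chi\in Y$. Then $T_p(G|\varphi)\geq\varphi(1)T(Y)$.
\end{lemma}

\begin{proof}
By the theorems of Clifford and Gallagher, the characters over $\varphi$ are indexed by $\beta\in\Irr(I/M)$ and have degrees $\varphi(1)\beta^G(1)$. Every $\chi\in Y$ is a constituent of some $\beta^G$ for which this degree is divisible by $p$.
\end{proof}

When $\varphi$ does not extend, we have the following substitute.

\begin{lemma}\label{tensor}
Let $M\unlhd G$, let $\psi\in\Irr(G)$ lie over $\varphi\in\Irr(M)$, and put $e:=[\psi_M,\varphi]$. Then $T(G/M)\leq e\,T(G|\varphi)$.
\end{lemma}

\begin{proof}
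Let $\chi$ run over $\Irr(G/M)$. Decomposing the products $\chi\psi$ gives
\[
\psi(1)T(G/M)=\sum_{\eta\in\Irr(G|\varphi)}\eta(1)\sum_\chi[\chi\psi,\eta].
\]
For each $\eta$ we have $\sum_\chi\chi(1)[\chi\psi,\eta]=[\psi_M,\eta_M]\leq e\eta(1)$. Also $[\chi\psi,\eta]\neq0$ implies $\chi(1)\geq\eta(1)/\psi(1)$. So the inner sum is at most $e\psi(1)$.
\end{proof}

We note in passing that this gives $\acd(G/M)\leq\acd(G)^2$. Indeed, $|\Irr(G|\varphi)|\leq|G:I_G(\varphi)|\,|\Irr(G/M)|$ by \cite{Ga}. Choosing $\psi$ of least degree, we see that the average degree in $\Irr(G|\varphi)$ is at least $\acd(G/M)/\psi(1)$ and at least $\psi(1)$. Hence it is at least $\acd(G/M)^{1/2}$ for every $\varphi$.

\begin{lemma}\label{twist}
Let $M\unlhd G$. There are $n_1(G)/n_1(G/M)$ linear characters $\mu$ of $G$ such that the sets $\mu\Irr(G/M)$ are pairwise disjoint. If $\acd_p(G)<2$ then $\acd_p(G/M)\leq\acd_p(G)$, and likewise for $\acd_{2,+}$.
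\end{lemma}

\begin{proof}
Take one $\mu$ for each restriction to $M$ of a linear character of $G$. The union of the sets $\mu\Irr_p(G/M)$ has average degree $\acd_p(G/M)$, and all other members of $\Irr_p(G)$ have degree at least $2$. For $\acd_{2,+}$, use only the real linear characters.
\end{proof}

We quote the following facts, in which $S$ is a nonabelian simple group.
\begin{enumerate}
\item[(F1)] Some $\sigma\in\Irr(S)$ with $\sigma(1)\geq4$ extends to $\Aut(S)$ \cite{BCLP}.
\item[(F2)] Some nonprincipal $\theta\in\Irr(S)$ extends to $I_{\Aut(S)}(\theta)$, and satisfies $p\mid\theta(1)$ if $p$ divides $|S|$, and $p\nmid|I_{\Aut(S)}(\theta)|$ otherwise \cite[Theorems~3.1 and 3.2]{HT2}.
\item[(F3)] There are $\alpha,\beta\in\Irr(S)$ of distinct degrees at least $3$ that extend to their stabilizers in $\Aut(S)$ \cite[Theorem~3.2]{Ti}.
\item[(F4)] If $p$ divides the order of a permutation group on $\Omega$, then $\Omega$ is a disjoint union of three possibly empty sets whose common stabilizer has index divisible by $p$ \cite[Lemma~8]{CD}.
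\end{enumerate}
Suppose that the distinct factors of a character in $\Irr(S^n)$ have distinct degrees and extend to their stabilizers in $\Aut(S)$. Then its stabilizer in $\Aut(S)\wr\Sy_n$ is a direct product of wreath products, and the character extends to this stabilizer by taking tensor products.

Let $m(S)$ be the least $m$ such that $S$ embeds in $\PGL_m(\CC)$, and put
\[
w(S):=\max\{2,\sqrt{m(S)}\}.
\]
Then $w(S)\leq m(S)$ and $w(S)^2\leq\sigma(1)$. For any finite group $G$, let $w(G)$ be the product of the numbers $w(S)$ over its nonabelian composition factors, with multiplicity. By Jordan's theorem, $|S|$ is bounded in terms of $w(S)$. As $G/\Sol(G)$ acts faithfully on its socle, $|G:\Sol(G)|$ is bounded in terms of $w(G)$.

The next lemma follows the proof of \cite[Theorem~B]{HT2}.

\begin{lemma}\label{source}
Let $N$ be a minimal normal subgroup of $G$, and assume that $\nu_p(G/N)=1<\nu_p(G)$. Then some $\varphi\in\Irr(N)$ extends to $I_G(\varphi)$ and satisfies $p\mid\varphi(1)|G:I_G(\varphi)|$ and $\varphi(1)\geq w(N)$. If $N$ is abelian, then $N$ is complemented and every $\varphi\neq1_N$ has these properties.
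\end{lemma}

\begin{proof}
We have $G=N\bN_G(P)$. If $N$ is abelian, then it is a $p'$-group, and $\bC_N(P)=N\cap\bN_G(P)$ is normal in $G$, hence trivial. The assertions follow in this case.

Let $N=S^n$ be nonabelian. Then $p$ divides the order of $H:=G/\bC_G(N)\leq\Aut(S)\wr\Sy_n$, as otherwise $NP=N\times P$ and $P\unlhd G$. If $p$ divides $|H\cap\Aut(S)^n|$, take $\varphi=\theta\times\dots\times\theta$ with $\theta$ as in (F2). Otherwise apply (F4) to the action on the $n$ factors. Put $1_S$ on the smallest of the three sets, and the characters $\alpha,\beta$ of (F3) on the other two. Then $\varphi(1)\geq\max\{3,m(S)\}^{2n/3}\geq w(S)^n$.
\end{proof}

\section{Nonabelian composition factors - Theorem~\ref{main-comp}}\label{sec-comp}

A proper subgroup of $S$ has index greater than $m(S)$. Intersecting a subgroup $I$ with a composition series of $G$, we therefore get
\begin{equation}\label{index}
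w(G)\leq|G:I|\,w(I).
\end{equation}

\begin{proposition}\label{relative}
Let $N\unlhd G$, let $\theta\in\Irr(N)$ be $G$-invariant, and let $d\in\{1,p\}$. Let $X$ be the set of $\chi\in\Irr(G|\theta)$ with $d\mid\chi(1)/\theta(1)$. Then
\[
T(X)\geq\theta(1)\,w(G/N)\,|X|.
\]
In particular, $\acd(G)\geq w(G)$.
\end{proposition}

\begin{proof}
We use induction on $|G:N|$, the case $G=N$ being trivial. Passing to an isomorphic character triple, we may assume that $N$ is central, so $\theta(1)=1$. Let $M/N$ be a chief factor of $G$. For $\eta\in\Irr(M|\theta)$, put $X_\eta:=X\cap\Irr(G|\eta)$ and $I:=I_G(\eta)$.

The Clifford correspondents of the members of $X_\eta$ are the $\xi\in\Irr(I|\eta)$ with $d'\mid\xi(1)/\eta(1)$, where $d'=1$ if $d$ divides $|G:I|\eta(1)$, and $d'=d$ otherwise. Induction and \eqref{index} give
\[
T(X_\eta)\geq|G:I|\,\eta(1)\,w(I/M)\,|X_\eta|\geq\eta(1)\,w(G/M)\,|X_\eta|.
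\]
It is thus enough to prove that
\begin{equation}\label{pair}
\sum_\eta\bigl(\eta(1)-w(M/N)\bigr)|X_\eta|\geq0,
\end{equation}
where $\eta$ runs over representatives of the $G$-orbits.

This is clear if $M/N$ is abelian, so let $M/N=S^n$ and $w:=w(S)$. The group $M$ is a central product of the preimages of the $n$ factors, and these are conjugate in $G$. If $\theta$ does not extend to them, then $\eta(1)\geq m(S)^n\geq w^n$ for all $\eta$, and we are done. Otherwise $\theta$ has a unique, hence $G$-invariant, extension $\theta_0$ to $M$. Then $\eta=\theta_0\psi$ with $\psi\in\Irr(S^n)$.

As in \cite{Mo}, let $\psi^*$ be obtained from $\psi$ by interchanging the factors $1_S$ and the factors $\sigma$ of (F1). The map $\eta\mapsto\eta^*:=\theta_0\psi^*$ is an involution commuting with the action of $G$. Suppose that $\psi$ has $u$ factors $1_S$ and $v$ factors $\sigma$. Then
\[
\eta(1)\geq w^{n+v-u}\quad\text{and}\quad\eta^*(1)\geq w^{n+u-v},
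\]
so $\eta(1)+\eta^*(1)\geq2w^n$.

Assume that $\eta(1)<w^n$, so that $u>v$. Write $\psi=\psi_0\psi_1$ and $\psi^*=\psi_0\psi_2$, where $\psi_0$ retains the factors other than $1_S$ and $\sigma$. All three $\psi_i$ are $I$-invariant, and $\psi_1,\psi_2$ extend to $I$. By \cite[Theorem~6.16]{Is}, the characters of $G$ over $\eta$ and over $\eta^*$ are both indexed by $\beta\in\Irr(I|\theta_0\psi_0)$. Their degrees are $|G:I|\beta(1)\sigma(1)^v$ and $|G:I|\beta(1)\sigma(1)^u$, respectively. Hence $|X_{\eta^*}|\geq|X_\eta|$, and the terms of $\eta$ and $\eta^*$ in \eqref{pair} have nonnegative sum. This accounts for all negative terms.
\end{proof}

\begin{proposition}\label{linear}
If $\nu_p(G)>1$, then $T_p(G)\geq w(G)n_1(G)$.
\end{proposition}

\begin{proof}
Let $N\leq G'$ be a minimal normal subgroup of a nonabelian group $G$. Then $n_1(G/N)=n_1(G)$, and
\[
T(G)\geq w(N)T(G/N),\qquad T_p(G)\geq w(N)T_p(G/N).
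\]
These inequalities are trivial for abelian $N$, and follow from Gallagher's theorem applied to $\sigma\times\dots\times\sigma$ otherwise. By induction, the first gives $T(G)\geq w(G)n_1(G)$ for all groups. The second reduces the proposition to the case $\nu_p(G/N)=1$. In that case Lemmas~\ref{source} and \ref{count} give $T_p(G)\geq w(N)T(G/N)\geq w(G)n_1(G)$.
\end{proof}

Since $w(G)\geq2^k$ and $w(G)$ bounds $|G:\Sol(G)|$, the following result implies Theorem~\ref{main-comp}.

\begin{theorem}
If $\nu_p(G)>1$, then $\acd_p(G)\geq(w(G)+1)/2$.
\end{theorem}

\begin{proof}
Put $x:=T_p(G)/w(G)$. By Proposition~\ref{relative} with $N=1$, at most $x$ irreducible characters have degree divisible by $p$. By Proposition~\ref{linear}, $x\geq n_1(G)$. Thus
\[
\acd_p(G)\geq\frac{n_1(G)+w(G)x}{n_1(G)+x}\geq\frac{1+w(G)}2.\qedhere
\]
\end{proof}

\section{The number of Sylow $2$-subgroups - Theorem~\ref{main-two}}\label{sec-two}

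Let $\pi=\pi(G)$ be the permutation character of $G$ on its Sylow $p$-subgroups. (The larger character $(1_P)^G$ is the one studied in \cite{MN,DTZ}.) We use three elementary facts without comment.
\begin{itemize}
\item The part of $\pi$ that is trivial on $M\unlhd G$ is $\pi(G/M)$.
\item If $V$ is a normal $p'$-subgroup, the stabilizer in $V$ of a Sylow $p$-subgroup $Q$ is $\bC_V(Q)$.
\item A real-valued constituent of odd multiplicity in $\pi$ is strongly real \cite[Corollary~10.2]{Is}.
\end{itemize}
Constituents are always irreducible and are counted with multiplicity.

\begin{lemma}\label{harmonic}
Let $a:=\acd_p(G)<2$, and suppose that $\pi$ has $s$ constituents whose degrees $d_1,\dots,d_s$ are divisible by $p$. Then
\[
a\geq\frac{s+1}{1+1/d_1+\dots+1/d_s}.
\]
For $p=2$, the same holds with $a:=\acd_{2,+}(G)<2$ if these constituents are strongly real.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of linear characters, and $X$ the set of irreducible characters of a given degree $d$. In the second case, take only the strongly real ones in both sets. Put $H:=\bN_G(P)$. Since $HG'=G$, the members of $\Lambda$ have distinct restrictions to $H$. Hence
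\[
d|X|\geq\sum_{\psi\in X}\sum_{\mu\in\Lambda}[\psi_H,\mu_H]=|\Lambda|\sum_{\psi\in X}[\psi,\pi].
\]
Now $(a-1)|\Lambda|$ is the sum of $\chi(1)-a$ over the nonlinear characters being averaged, and all these terms are positive. So $a-1\geq\sum_i(d_i-a)/d_i$, which is the assertion.
\end{proof}

For the rest of this section, $p=2$. Let $\mathcal D$ be the class of groups $A\rtimes P$ with $A$ abelian of odd order and $P$ an elementary abelian $2$-group. This class is closed under subdirect products.

\begin{lemma}\label{dihedral}
\begin{enumerate}
\item[(i)] If $\psi$ is a constituent of $\pi$ of degree $2$, then $G/\Ker\psi\in\mathcal D$.
\item[(ii)] Let $G\in\mathcal D$ with $\pi$ faithful. If $|P|\leq2$, then all nonprincipal constituents of $\pi$ are strongly real of degree $2$. If $|P|\geq4$, then $\pi$ has a strongly real constituent of degree $4$, and at least two unless $G\cong\Sy_3\times\Sy_3$.
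\end{enumerate}
\end{lemma}

\begin{proof}
(i) The center of $G/\Ker\psi$ acts by scalars and lies in a Sylow normalizer, which fixes a nonzero vector. So this center is trivial. A finite irreducible subgroup of $\GL_2(\CC)$ with trivial center is dihedral of twice odd order.

(ii) Faithfulness gives $\bC_A(P)=\bC_P(A)=1$, so $\pi_A$ is the regular character. Each $P$-orbit on $\Irr(A)$ therefore lies under exactly one constituent of $\pi$. Its degree is the length of the orbit, and it is strongly real if the orbit is closed under inversion.

If $|P|=2$, then $P$ inverts $A$. If $|P|\geq4$, then $\Irr(A)$ is a direct product of at least two eigenspaces, on which $P$ acts through distinct nontrivial sign characters. Nonprincipal $\lambda,\mu$ from two different eigenspaces give the orbit $\{\lambda^{\pm1}\mu^{\pm1}\}$. If there is only one such orbit, then there are just two eigenspaces, both of order $3$.
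\end{proof}

\begin{proposition}\label{even}
Let $G$ be solvable, and suppose that $\pi$ has at most one constituent of even degree greater than $2$. Then every nonprincipal constituent of $\pi$ has even degree.
\end{proposition}

\begin{proof}
In a minimal counterexample, $\pi$ has a faithful constituent $\psi\neq1_G$ of odd degree. Let $V$ be a minimal normal subgroup and $H:=G/\bC_G(V)$. As $V$ does not normalize $P$, it has odd order and $P$ acts nontrivially on it.

The character $\psi_V$ has a constituent $\lambda\neq1_V$ that is trivial on $\bC_V(P)$. The orbit of $\lambda$ has odd length, so $\bO_2(H)$ fixes $\lambda$, and hence $\bO_2(H)=1$. Also $|H|_2\geq4$. Otherwise $P$ would invert $\lambda$, and inversion would pair off the members of its orbit.

By minimality, all nonprincipal constituents of $\pi(H)$ have even degree. The kernel of $\pi(H)$ has odd order, so by Lemma~\ref{dihedral} one of these degrees exceeds $2$.

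On the other hand, some element of $P$ inverts a nonprincipal $\mu\in\Irr(V)$. Then $\mu$ is trivial on $\bC_V(P)$, so it lies under a constituent of $\pi$. Its orbit has even length, and this length exceeds $2$ because $H$ acts faithfully on the orbit. This gives a second constituent of even degree greater than $2$, a contradiction.
\end{proof}

\begin{proposition}\label{strong}
If $\acd_{2,+}(G)<2$, then every nonprincipal constituent of $\pi$ is strongly real of even degree.
\end{proposition}

\begin{proof}
The group $G$ is solvable by \cite[Theorem~1.3(i)]{HT1}, and by Lemma~\ref{twist} we may assume that $\pi$ is faithful. Let $\mathcal E$ be the set of strongly real constituents of $\pi$ of even degree. By Lemma~\ref{harmonic}, at most one of them has degree greater than $2$. In view of Lemma~\ref{dihedral}(ii), it suffices to show that $G\in\mathcal D$. We do so in two steps.

\smallskip
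(i) \emph{If $\psi\in\mathcal E$, then $G/\Ker\psi\in\mathcal D$.} We may assume that $d:=\psi(1)\geq4$. Let $\Lambda$ be the group of real linear characters, and put $\Sigma:=\{\mu\in\Lambda\mid\mu\psi=\psi\}$. The $|\Lambda:\Sigma|$ characters $\mu\psi$ are strongly real, so the hypothesis gives $(d-2)|\Lambda:\Sigma|<|\Lambda|$. Thus $|\Sigma|>d-2$.

The members of $\Sigma$ restrict to distinct constituents of $\psi$ on $\bN_G(P)$, so $|\Sigma|\leq d$. Since $|\Sigma|$ is a power of $2$, we get $|\Sigma|=d$, and there are no other constituents. Let $K$ be the intersection of the kernels of the members of $\Sigma$. Then $G/K$ is an elementary abelian $2$-group, and $P\cap K\leq\Ker\psi\leq K$. Hence $K/\Ker\psi$ has odd order. The constituents of $\psi_K$ have odd degree dividing $d$, so $K/\Ker\psi$ is abelian.

\smallskip
(ii) \emph{Every minimal normal subgroup $V$ lies outside the kernel of some member of $\mathcal E$.} As before, $|V|$ is odd and some $\lambda\neq1_V$ is conjugate to $\bar\lambda$. The multiplicity $[\pi_V,\lambda]$ counts the $V$-orbits of Sylow $2$-subgroups $Q$ with $\bC_V(Q)\leq\Ker\lambda$.

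Let $R$ be a Sylow $2$-subgroup of the stabilizer of $\{\lambda,\bar\lambda\}$. It permutes the orbits being counted. Any $R$-invariant $V$-orbit has odd length and so contains some $Q\geq R$. Then $\bC_V(Q)\leq\bC_V(R)\leq\Ker\lambda$, so this orbit is counted. The total number of $V$-orbits is odd, and it follows that
\[
[\pi_V,\lambda]=\sum_{\psi\in\Irr(G)}[\pi,\psi][\psi_V,\lambda]
\]
is odd. The terms of $\psi$ and $\bar\psi$ are equal, so some real-valued $\psi$ over $\lambda$ has odd multiplicity in $\pi$. As the orbit of $\lambda$ has even length, $\psi\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-two}]
Let $a$ be one of the three averages. We may assume that $a<2$. If $\acd_{2,\RR}(G)<2$ then $\acd_{2,+}(G)\leq\acd_{2,\RR}(G)$, so we need only treat $\acd_2$ and $\acd_{2,+}$. In both cases $G$ is solvable \cite[Theorems~1.2 and 1.3(i)]{HT1}.

By Lemma~\ref{harmonic} and Propositions~\ref{even} and \ref{strong}, all nonprincipal constituents of $\pi$ have even degree and occur in the average, and at most one has degree greater than $2$. The case $\nu=1$ being trivial, let their degrees be $d$ and $s-1$ copies of $2$. Then $\nu+1=2s+d\leq d(s+1)$, and Lemma~\ref{harmonic} gives
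\[
a\geq\frac{2d(s+1)}{d(s+1)+2}\geq\frac{2(\nu+1)}{\nu+3}.\qedhere
\]
\end{proof}

\section{Odd primes - Theorem~\ref{main-odd}}\label{sec-odd}

\begin{lemma}\label{twotrans}
Let $p$ be odd. Let $H$ be a finite group with $\bO_p(H)=1$ and $\bO^{p'}(H)$ solvable, and assume that $H$ is $2$-transitive on its $n>1$ Sylow $p$-subgroups.
\begin{enumerate}
\item[(i)] The number $n$ is a power of a prime $s$, and $\bO^{p'}(H)=E\rtimes P$ for a nontrivial normal $s$-subgroup $E$ of $H$.
\item[(ii)] If $r\neq p$ is a prime and $V$ is a faithful irreducible $\FF_rH$-module, then $r\neq s$ and $|V:\bC_V(P)|\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel $Z$ of the action is a $p'$-group, and so it centralizes $\bO^{p'}(H)$. The group $H/Z$ has a regular elementary abelian normal $s$-subgroup $A$, and $\bO^{p'}(H/Z)=AP$. Thus $\bO^{p'}(H)=E\rtimes P$, where $E/(E\cap Z)\cong A$ and $E=[E,P]$. As $E\cap Z$ is central in $EP$, it follows that $E$ is an $s$-group and that $E\cap Z=E'$.

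(ii) Clearly $r\neq s$. Since $\bN_H(P)$ is transitive on $A\smallsetminus\{1\}$, the $\bZ(P)$-module $A$ is homogeneous. So an element $x\in\bZ(P)$ of order $p$ acts fixed-point-freely on $A$. We study the Brauer character of $V$ on the $r'$-group $E\langle x\rangle$.

If $E$ is abelian, then all $n-1$ nonprincipal characters of $E$ occur, the principal one does not, and $\langle x\rangle$ permutes them freely. Hence $|V:\bC_V(x)|\geq2^{2(n-1)/3}\geq n$, since $n\geq4$.

Let $E$ be nonabelian. Then $\bC_V(E')=0$, and all constituents $\varphi$ of $V$ on $E$ have the same degree $e>1$. The subgroups $\bZ(\varphi)/E'$ have index $e^2$ in $A$. As $H$ is transitive on the hyperplanes of $A$, each hyperplane contains one of these subgroups. So there are at least $(n-1)/(e^2-1)\geq n/e^2$ of them. Each $\varphi$ has at least $j$ Galois conjugates over $\FF_r$, all with the same $\bZ(\varphi)$, where $j$ is the order of $r$ modulo $s$. With $q:=r^j$, this gives
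\[
|V|\geq q^{n/e}\geq q^{\sqrt n}.
\]
Here $q\geq3$, and $q\geq4$ if $p=3$.

Let $\chi\in\Irr(E\langle x\rangle)$ lie over $\varphi$. We claim that $[\chi_{\langle x\rangle},1]\leq2\chi(1)/(p+1)$. This is clear if $\chi$ is induced from $E$. Otherwise $\chi$ extends $\varphi$, and the action of $x$ on $E/\bZ(\varphi)$ shows that $e\equiv\pm1\pmod p$. For $1\neq y\in\langle x\rangle$, every element of $Ey$ is conjugate into $E'y$, so $|\chi|$ is constant on $Ey$. Thus $|\chi(y)|=1$ by \cite[Lemma~8.14]{Is}. Therefore
\[
[\chi_{\langle x\rangle},1]\leq\lfloor(e+p-1)/p\rfloor\leq2e/(p+1),
\]
as claimed. It follows that
\[
|V:\bC_V(x)|\geq q^{\sqrt n(p-1)/(p+1)}\geq2^{\sqrt n}.
\]
Finally $e^2\mid n$ and $e^2\equiv n\equiv1\pmod p$. So $n=4$ or $n\geq16$, and $2^{\sqrt n}\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-odd}]
The hypothesis says that $\acd_p(G)<\min\{2,3p/(p+2)\}$, and it passes to quotients by Lemma~\ref{twist}. The group $L:=\bO^{p'}(G)$ is solvable by \cite[Theorem~B]{HT2}, which only requires $\acd_p(G)<7/3$. It is enough to prove $2$-transitivity. For then $\nu$ is a prime power, $\pi-1_G$ is irreducible of degree $\nu-1$, and Lemma~\ref{harmonic} gives the inequality.

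We argue by induction on $|G|$, and may assume that $\pi$ is faithful. By Lemma~\ref{harmonic}, $\pi$ has at most one constituent of degree divisible by $p$. Let $V\leq L$ be a minimal normal subgroup of $G$. Then $V$ is an $r$-group for a prime $r\neq p$, and $\bC_V(P)<V$.

Suppose that $\bC_V(P)=1$. Every constituent of $\pi$ that is nontrivial on $V$ then has degree divisible by $p$, so there is exactly one. If $\nu_p(G/V)>1$, induction would give a further constituent of degree $\nu_p(G/V)-1$, a multiple of $p$. Hence $\pi(G/V)=1_G$, and $\pi-1_G$ is irreducible, as required.

Now suppose that $\bC_V(P)>1$, and put $H:=G/\bC_G(V)$. Then $\bO_p(H)=1$ and $n:=\nu_p(H)>1$. By induction, Lemma~\ref{twotrans} applies to $(G/V)/\bO_p(G/V)$ and to its quotient $H$. Hence $L/V$ is a $\{p,s\}$-group with $s\neq r$, and $|V:\bC_V(P)|\geq n$. Since $\bC_V(L)=1$, the Schur--Zassenhaus theorem and the Frattini argument show that $V$ is complemented in $G$.

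At most $1+n(|\bC_V(P)|-1)<|V|$ characters of $V$ are fixed by a Sylow $p$-subgroup. So some $\lambda\in\Irr(V)$ has an orbit of length divisible by $p$. As $V\leq G'$, Proposition~\ref{linear} and Lemma~\ref{count} give
\[
T_p(G)\geq T_p(G/V)+T_p(G|\lambda)\geq2n_1(G).
\]
This leads to the contradiction
\[
\acd_p(G)\geq\frac{n_1(G)+T_p(G)}{n_1(G)+T_p(G)/p}\geq\frac{3p}{p+2}.\qedhere
\]
\end{proof}

\section{Linear groups with few orbits of length divisible by $p$}\label{sec-orbits}

In this section $b\geq2$ is a fixed integer, and \emph{bounded} means bounded above in terms of $b$. Modules are finite and are taken over prime fields. The condition $|H:\Sol(H)|\leq b$ passes to subgroups and quotients. The first lemma is a fixed point count of a familiar type; see \cite{MW} for solvable groups.

\begin{lemma}\label{primitive}
Let $X\leq\GL(W)$ be irreducible and primitive, with $|X:\Sol(X)|\leq b$. If $X$ is not a subgroup of $\GaL_1(|W|)$, then the number of regular orbits of $X$ on $W$ tends to infinity with $|W|$.
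\end{lemma}

\begin{proof}
Let $Z$ be a maximal abelian normal subgroup of $X$. It spans a field $\FF_q$, and $X\leq\GaL_d(q)$ with $|W|=q^d$ and $d\geq2$. Put $A:=\bC_X(Z)$ and $F:=\bF(A)$.

The maximality of $Z$ gives $\bZ(F)=Z$. It also shows that $F$ has class at most $2$, since otherwise the last noncentral term of its lower central series would be abelian. Representatives of $F/Z$ are eigenvectors for the conjugation action of $F$ on $d\times d$ matrices, with distinct characters. So $|F:Z|\leq d^2$. The group $\Sol(A)/Z$ acts faithfully on $F$ and centralizes $Z$. Hence
\[
|A:Z|\leq b\,|\Aut(F/Z)|\,|\mathrm{Hom}(F/Z,Z)|\leq k:=bd^{2+4\log d},
\]
and $|X:Z|\leq k\log q$.

Let $g\in A\smallsetminus Z$. The normal closure of $\langle g,Z\rangle$ in $X$ is generated by $Z$ and at most $\log k$ conjugates of $g$. These conjugates have no common eigenvector, for otherwise the normal closure would be diagonalizable, hence abelian. So every eigenspace of $g$ has codimension at least $c:=\max\{1,d/\log k\}$. The elements of $gZ$ therefore fix at most $dq^{d-c}$ vectors altogether.

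Let $g\in X\smallsetminus A$ have prime order, and let $\FF_{q_0}$ be the fixed field of the automorphism it induces. The coset $gZ$ has at most $(q-1)/(q_0-1)$ elements of prime order, each fixing at most $q_0^d$ vectors. This accounts for at most $2q^{(d+1)/2}$ vectors.

The proportion of vectors that are zero or have a nontrivial stabilizer is thus at most
\[
q^{-d}+kdq^{-c}+2k(\log q)q^{-(d-1)/2}.
\]
As $\log k=O(\log^2d)$, this tends to $0$ when $q^d\to\infty$. At the same time $|W|/|X|\geq q^{d-1}/(k\log q)$ tends to infinity.
\end{proof}

\begin{lemma}\label{imprimitive}
Let $H\leq\GL(U)$ be irreducible of order divisible by $p$. Assume that $|H:\Sol(H)|\leq b$ and that $H$ has at most $b$ orbits of length divisible by $p$ on $U$. Let $U=W_1\oplus\dots\oplus W_n$, $n\geq1$, be a system of imprimitivity such that the stabilizer of $W_1$ induces a primitive group $X$ on it.
\begin{enumerate}
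\item[(i)] The orbits of $\bO^{p'}(H)$ on $\{W_1,\dots,W_n\}$ have bounded length.
\item[(ii)] If $P$ moves some $W_i$, then it moves at least $n/b$ of them.
\item[(iii)] Either $|W_1|$ is bounded or $X\leq\GaL_1(|W_1|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits in (i) are blocks for $H$, all of the same length. For (i) and (ii) we may assume that this length exceeds $1$. Let $\Omega$ be one of them. Its stabilizer induces a primitive group $Q$ on some partition of $\Omega$ into $m\geq2$ parts of size $k$, and $P$ has nontrivial image in $Q$. Either $Q$ is affine, or $\Sol(Q)=1$ and $m\leq|Q|\leq b$. In both cases $|Q|\leq bm^{1+\log m}$, and each nonidentity element moves at least $m/b$ parts. This proves (ii).

Consider the functions from the set of parts to $\{0,\dots,k\}$. The proportion of them with nontrivial stabilizer in $Q$ is at most $|Q|(k+1)^{-\max\{1,m/(2b)\}}$. So the number of regular $Q$-orbits of functions tends to infinity with $mk$. Given a function in a regular orbit, choose a vector whose support lies in $\Omega$ and meets each part in the prescribed number of points. Its $H$-orbit has length divisible by $|Q|$, hence by $p$. Different $Q$-orbits give different $H$-orbits, and (i) follows.

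For (iii), by Lemma~\ref{primitive} it suffices to show that $X$ has fewer than $3(b+1)$ regular orbits. Suppose not. Transport these orbits to every $W_i$ by means of $H$, and form $b+1$ disjoint triples of them. Let $H_0$ be the kernel of the action on $\{W_1,\dots,W_n\}$. Divide this set into three parts, as in (F4) if $p$ divides $|H/H_0|$, and arbitrarily otherwise. For each triple, choose a vector whose coordinates in the $j$th part lie in the $j$th orbit of the triple. Its stabilizer meets $H_0$ trivially and fixes the three parts. We obtain $b+1$ orbits of length divisible by $p$, a contradiction.
\end{proof}

\section{The second Fitting subgroup - Theorem~\ref{main-F2}}\label{sec-F2}

Let $\acd_p(G)\leq a$ and $L:=\bO^{p'}(G)$. In this section \emph{bounded} means bounded above in terms of $a$. We may assume that $\nu_p(G)>1$. By Theorem~\ref{main-comp}, there is a bounded integer $b\geq2a$ with $|G:\Sol(G)|\leq b$.

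Let $Y$ be the set of members of $\Irr_p(G)$ of degree at most $2a$. It contains at least half of $\Irr_p(G)$, so
\begin{equation}\label{markov}
T_p(G)\leq2a\,T(Y).
\end{equation}
By Jordan's theorem there is a bounded integer $J$ such that, for each $\chi\in Y$, some $A_\chi\unlhd G$ satisfies $|G:A_\chi|\leq J$ and $A_\chi'\leq\Ker\chi$.

For a quotient $X$ of $G$, put $V(X):=\bF(X)/\Phi(X)$. By Gasch\"utz's theorem, this is a completely reducible $G$-module, possibly of mixed characteristic, and its submodules are complemented in $X/\Phi(X)$. Its centralizer in $\Sol(X)$ is $\bF(X)$.

Let $V$ be a $G$-module and $\chi\in\Irr(G)$. We say that $\chi$ is \emph{disjoint} from $V$ if no composition factor of $V$ is $G$-isomorphic to a chief factor of $G/\Ker\chi$. An abelian normal subgroup centralizes all chief factors. So if $A\unlhd G$ and $A'\leq\Ker\chi$, then $\chi$ is disjoint from every irreducible module not centralized by $A$.

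We call the $G$-orbit of $\lambda\in\Irr(V)$ \emph{$\chi$-good} if its length is divisible by $p$, or if $\chi_{I_G(\lambda)}$ has an irreducible constituent of degree divisible by $p$.

\begin{lemma}\label{disjoint}
Let $V$ be a submodule of $V(X)$ for a quotient $X$ of $G$, and let $Y_0\subseteq\Irr(G)$. Assume that every $\chi\in Y_0$ is disjoint from $V$ and that $\Irr(V)$ has at least $k$ orbits that are $\chi$-good. Then $kT(Y_0)\leq T_p(G)$.
\end{lemma}

\begin{proof}
Write $V=M/N$, and let $K$ be the intersection of the kernels of the members of $Y_0$. No composition factor of $V$ occurs in $G/K$. So $M\leq KN$, and $V\cong(K\cap M)/(K\cap N)$. We may thus regard each $\lambda\in\Irr(V)$ as a character of $K\cap M$. It extends to its stabilizer because $V$ is complemented. Apply Lemma~\ref{count} to $\lambda$ and the members of $Y_0$ for which its orbit is good, and sum over the orbits.
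\end{proof}

\begin{proposition}\label{onefactor}
If $W$ is an $L$-composition factor of $V(G)$, then $L/\bC_L(W)$ has an abelian normal subgroup of bounded index.
\end{proposition}

\begin{proof}
(i) Let $V$ be an irreducible $G$-submodule of $V(G)$ in which $W$ occurs, and put $U:=\Irr(V)$ and $H:=G/\bC_G(U)$. We may assume that $|L:\bC_L(U)|>J$. Then all members of $Y$ are disjoint from $V$. By Lemma~\ref{disjoint} and \eqref{markov}, $H$ has at most $b$ orbits of length divisible by $p$ on $U$.

Lemma~\ref{imprimitive} now applies. The dual of $W$ embeds in the sum of the $W_i$ in a single $L$-orbit, of bounded length $n_0$. So we may assume that $q:=|W_1|\geq3$ and $H\leq\GaL_1(q)\wr\Sy_n$. Put
\[
D:=(\FF_q^\times)^n,\qquad Z:=H\cap D,\qquad t:=|H:Z|.
\]
A solvable subgroup of $\Sy_n$ has order at most $24^{(n-1)/3}<3^n$ \cite{Di}, so $t\leq(3b\log q)^n$. If $P\leq Z$, then $L$ acts as an abelian group. We therefore assume that $P\not\leq Z$.

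Let $H_0$ be the kernel of the action on the $W_i$. Let $g$ be the order of the cyclic group of field automorphisms that $H_0$ induces on each $W_i$. The image of $L$ in $H/Z$ has exponent dividing $n_0!\,g$, and a subgroup of $\Aut(\FF_q)\wr\Sy_{n_0}$ of bounded exponent has bounded order. So it suffices to bound $g$. We do this by estimating $|Z:\bC_Z(P)|$ from both sides.

\smallskip
(ii) If $P\leq H_0$, then $p\mid g$ and $P$ induces nontrivial field automorphisms on every $W_i$. Otherwise $P$ has at most $n-n/(2b)$ orbits on the $W_i$, by Lemma~\ref{imprimitive}(ii). In both cases $|U:\bC_U(P)|$ and $|D:\bC_D(P)|$ are at least $q^{n/(4b)}$.

Every vector lies in an orbit of length divisible by $p$ or is fixed by a Sylow $p$-subgroup. Since $\nu_p(H)\leq t|Z:\bC_Z(P)|$, we have
\[
|U|\leq bt|Z|+t\,|Z:\bC_Z(P)|\,|\bC_U(P)|.
\]
So either $|D:Z|\leq2bt$, or $2t|Z:\bC_Z(P)|\geq|U:\bC_U(P)|$. In either case,
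\begin{equation}\label{lower}
q^{n/(4b)}\leq2bt\,|Z:\bC_Z(P)|.
\end{equation}

\smallskip
(iii) Let $K$ be the intersection of the kernels of the members of $Y$. Let $M\unlhd G$ consist of the elements of $K$ that map into $Z$, and let $B\leq Z$ be the image of $M$. Each $\lambda\in\Irr(B)$, regarded as a character of $M$, lies under an irreducible character of $H$, and this has degree at most $t$. Lemma~\ref{tensor} gives $T(Y)\leq tT(G|\lambda)$.

By \eqref{markov}, at most $2at$ orbits on $\Irr(B)$ have length divisible by $p$, and each has length at most $t$. Every other $\lambda$ is fixed by one of the at most $t$ Sylow $p$-subgroups of $H/Z$. Hence $|B|\leq2at^2+t|B:[B,P]|$, and so $|[B,P]|\leq3at^2$.

If $p\nmid|Z|$, then $|B:\bC_B(P)|=|[B,P]|$. Otherwise $\bO_p(H)\neq1$, so all nonzero orbits on $U$ have length divisible by $p$. Counting sizes of supports gives $n\leq b$. Then $PZ/Z\leq\Aut(\FF_q)\wr\Sy_n$ is generated by $2b$ elements $x$, each with $|B:\bC_B(x)|=|[B,x]|\leq|[B,P]|$. In all cases,
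\begin{equation}\label{upper1}
|B:\bC_B(P)|\leq(3at^2)^{2b}.
\end{equation}

\smallskip
(iv) Put $e:=J!$. Every $A_\chi$ contains all $e$th powers, so $[z^e,h^e]\in B$ for $z\in Z$ and $h\in H_0$. Since $Z$ has rank at most $n$, it follows that $|Z:B|\leq e^n|\bC_D(h^e)|$.

If $h$ induces a field automorphism of order $o_i$ on $W_i$, then $|\bC_D(h^e)|\leq q^{e\sum_i1/o_i}$. A cyclic group has at most $d$ elements of order $d$, and $g$ has at most $2\sqrt g$ divisors. So the average of $1/o_i$ over $h\in H_0$ is at most $2/\sqrt g$. For a suitable $h$ we get
\begin{equation}\label{upper2}
|Z:B|\leq e^nq^{2en/\sqrt g}.
\end{equation}

Now $|Z:\bC_Z(P)|\leq|Z:B|\,|B:\bC_B(P)|$. Combining \eqref{lower}--\eqref{upper2} and taking $n$th roots, we obtain
\[
q^{1/(4b)-2e/\sqrt g}\leq C(\log q)^{4b+1}
\]
with $C$ bounded. If $\sqrt g\geq16be$, this bounds $q$. As $g\leq\log q$, we conclude that $g$ is bounded.
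\end{proof}

The next proposition passes from single composition factors to the whole module.

\begin{proposition}\label{allfactors}
Let $V=V(X)$ for a quotient $X$ of $G$. Assume that $|L:\bC_L(W)|\leq b_1$ for every $L$-composition factor $W$ of $V$, where $b_1$ is a bounded integer. Then $|L:\bC_L(V)|$ is bounded.
\end{proposition}

\begin{proof}
We may assume that $L$ acts nontrivially on $V$. By a \emph{component} of a completely reducible $G$-module we mean a homogeneous component for $L$. The number of components in which an element has a nontrivial coordinate is constant on $G$-orbits. We call it the \emph{weight} of the element.

\smallskip
(i) We first construct a bounded integer $c\geq2$ and a set $Y_1$ of irreducible characters of degree divisible by $p$, with two properties:
\begin{itemize}
\item $T_p(G)\leq4aT(Y_1)$;
\item for each $\chi\in Y_1$ there is $B_\chi\unlhd G$ with $B_\chi\leq L$, $|L:B_\chi|\leq c$ and $B_\chi'\leq\Ker\chi$.
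\end{itemize}
If $n_1(G)\leq T(Y)/2$, take the nonlinear members of $Y$, with $B_\chi:=A_\chi\cap L$. Otherwise $T_p(G)\leq4an_1(G)$, and we proceed as follows.

The quotient $V\rtimes(G/\bC_G(V))$ of $G$ has no normal Sylow $p$-subgroup, since such a subgroup would centralize $V$. Let $G_1$ be a smallest quotient of it with $\nu_p(G_1)>1$. Then $G_1$ has a unique minimal normal subgroup $N$, and $N\leq G_1'$. Take $\varphi\in\Irr(N)$ from Lemma~\ref{source}. Let $Y_1$ consist of the products of members of $\Irr(G_1|\varphi)$ with linear characters of $G$. By Lemmas~\ref{count} and \ref{twist}, $T(Y_1)\geq n_1(G)$.

Put $B_\chi:=\bC_L(N)$. Since $\bC_{G_1}(N)=\bZ(N)$, we have $B_\chi'\leq\Ker\chi$, and it remains to bound the index. If $N$ is nonabelian, then $|G_1|\leq b$. If $N$ is abelian, then Lemma~\ref{disjoint}, applied to the linear characters of $G$, shows that $\Irr(N)$ has at most $4a$ nonprincipal orbits. So it has at most $4a$ components. Each nontrivial $L$-composition factor of $N$ occurs in $V$ or in $L/\bC_L(V)$, and the latter is a subdirect product of groups of order at most $b_1$. Hence $|L:\bC_L(N)|\leq b_1^{4a}$.

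\smallskip
(ii) Put $k:=\lfloor8a\rfloor+1$. We claim that there is a bounded integer $m$ with the following property. If $V_1$ is a $G$-submodule of $V$ with at least $m$ components, then $\Irr(V_1)$ has at least $k$ orbits that are $\chi$-good, for every $\chi\in Y_1$.

Let $\theta$ be an irreducible constituent of $\chi_L$. Then $p\mid\theta(1)$ and $\theta(1)\leq c$. The group $L/\Ker\theta$ has an abelian normal subgroup of index and rank at most $c$. It is therefore generated by $2c$ elements, and has a bounded number of subgroups of index at most $b_1^k$.

In each component of $\Irr(V_1)$, choose a nonprincipal $\lambda_i$ lying in an irreducible $L$-submodule. Set $k$ of these aside. From the rest form disjoint $k$-element sets, with products $\mu_1,\mu_2,\dots$. Each subgroup $S_j:=I_L(\mu_j)\Ker\theta$ has index at most $b_1^k$ in $L$.

Suppose that some $S_j$ equals $L$. Let $\lambda$ be a product of some of the factors of $\mu_j$. Then $\theta$ restricts irreducibly to $I_L(\lambda)$, which is normal in $I_G(\lambda)$. So the orbit of $\lambda$ is $\chi$-good, and we obtain good orbits of weights $1,\dots,k$.

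Otherwise, if $m$ is large enough, $b_1^k$ of the $S_j$ equal the same proper subgroup $S$. Replace these $\mu_j$ by $L$-conjugates so that every $L$-conjugate of $S$ occurs, and let $\mu$ be their product. Then $I_L(\mu)$ lies in the core of $S$ in $L$. Since $L=\bO^{p'}(L)$, this core has index divisible by $p$. Multiplying $\mu$ by characters that were set aside can only shrink its stabilizer in $L$. We thus obtain $k$ orbits of different weights and of lengths divisible by $p$. The claim follows.

By Lemma~\ref{disjoint} and the choice of $k$, we deduce:
\begin{quote}
$(*)$ If the members of $Y_1$ disjoint from a submodule $V_1$ of $V$ have total degree at least $T(Y_1)/2$, then $V_1$ has fewer than $m$ components.
\end{quote}

\smallskip
(iii) Choose irreducible $G$-submodules $U_1,\dots,U_n$ of $V$ with
\[
L>\bC_L(U_1)>\bC_L(U_1\oplus U_2)>\dots>\bC_L(U_1\oplus\dots\oplus U_n)=\bC_L(V).
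\]
If $|L:\bC_L(U_i)|>c$, then all of $Y_1$ is disjoint from $U_i$. So $(*)$ gives $|L:\bC_L(U_i)|\leq\max\{c,b_1^m\}$ for every $i$, and it remains to bound $n$.

As the chain is strict, each $B_\chi$ centralizes at most $\log c$ of the $U_i$, and a sum of $m$ of the $U_i$ has at least $m$ components. Put $l:=\lceil2\log c\rceil$. If $n\geq lm$, form $l$ such sums with disjoint index sets. Each $\chi\in Y_1$ is disjoint from at least half of them. By averaging, one of these sums contradicts $(*)$. Hence $n<lm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-F2}]
Put $X:=G/\bC_G(V(G))$. By Proposition~\ref{onefactor}, the image of $L$ in $X$ is a subdirect product of groups having abelian normal subgroups of index at most some bounded $b_1$. So $L$ induces a group of order at most $b_1$ on each chief factor of this image. Every nontrivial $L$-composition factor of $V(X)$ is such a chief factor. By Proposition~\ref{allfactors}, the normal subgroup
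\[
R:=\bC_L(V(X))\cap\Sol(G)
\]
has bounded index in $L$. The image of $R$ in $X$ lies in $\bF(X)$, and $R\cap\bC_G(V(G))\leq\bF(G)$. Thus $R\leq\bF_2(L)$, and $|L:\bF_2(L)|$ is bounded. The last assertion of the theorem follows because $G=L\bN_G(P)$ and $\bF_2(L)\leq\bF_2(G)$.
\end{proof}

\end{document}
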